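\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\CPA}{\mathrm{CPA}}
\newcommand{\CUA}{\mathrm{CUA}}
\newcommand{\wh}{\widehat}
\newcommand{\tcorr}{t_{\star}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

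\title{Estimating the correlation time of randomly growing trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two uniform attachment (UA) or preferential attachment (PA) trees coincide up to an unknown time $\tcorr$ and evolve independently from then on. R\'acz and Sridhar proved that one late, unlabeled snapshot of the pair suffices to estimate $\tcorr$ in polynomial time, with relative error at most $\log\log\tcorr/\sqrt{\log\tcorr}$ and with probability tending to $1$ as $\tcorr\to\infty$.

We give a short proof of this theorem. We cut each tree at its $k$ most balanced edges and compare the sizes of the pieces in Hellinger distance. The analysis needs only the Dirichlet limit of a P\'olya urn and elementary moment bounds. It treats PA and UA together, allows any seed, and improves the relative error to a negative power of $\tcorr$.
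\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Networks with a common origin can resemble each other long after their shared part has become a negligible fraction of either one. R\'acz and Sridhar~\cite{RS22} proposed a model of this phenomenon and showed that, for two standard kinds of random trees, the resemblance reveals how long the common history lasted. The purpose of this paper is to give a simple proof of their theorem.

The model is as follows. Start from a \emph{seed} tree $T_{|S|}=S$ with $|S|\ge2$ vertices, and obtain $T_{n+1}$ from $T_n$ by joining a new vertex to a random old one. Under \emph{uniform attachment} the old vertex is uniformly distributed, and under \emph{preferential attachment} its probability is proportional to its degree. The resulting laws of the unlabeled tree $T_n$ are denoted by $\UA(n,S)$ and $\PA(n,S)$. Given an integer $\tcorr\ge|S|$, a \emph{correlated} pair $(T_n^1,T_n^2)$ is built in two phases.
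\begin{itemize}
\item A single tree is grown until it has $\tcorr$ vertices, and $T_n^1=T_n^2=T_n$ for $n\le\tcorr$.
\item Given $T_{\tcorr}$, two independent continuations are run with the same attachment rule.
\end{itemize}
As in~\cite{RS22}, the law of the pair of unlabeled trees is called $\CUA(n,\tcorr,S)$ or $\CPA(n,\tcorr,S)$.

\subsection{Questions: estimation and detection}\label{sec:questions}

We see the two trees at time $n$, without arrival times. We first let $n\to\infty$, and then $\tcorr\to\infty$.

\textbf{Estimation.} How accurately do the two trees determine $\tcorr$? The theorem that we reprove gives the following answer.

\begin{theorem}[{\cite[Theorem~1.9]{RS22}}]\label{thm:RS}
Suppose that $S$ is a single edge. For correlated PA trees, and also for correlated UA trees, some polynomial-time estimator $\wh t_n=\wh t(T_n^1,T_n^2)$ satisfies
\[
\lim_{\tcorr\to\infty}\liminf_{n\to\infty}\,
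\p\left(\left|\frac{\wh t_n}{\tcorr}-1\right|\le\frac{\log\log\tcorr}{\sqrt{\log\tcorr}}\right)=1 .
\]
\end{theorem}

\textbf{Detection.} Can a correlated pair be told apart from an independent pair, with an error probability that vanishes as $\tcorr\to\infty$? This easier question is also answered in~\cite{RS22}, and we recover the answer as a corollary.

\subsection{Summary of results and methods}\label{sec:results}

We begin with the estimator, which is the same for both attachment rules and for all seeds. Let $T$ be a tree on $n$ vertices. Each edge splits the vertex set into two \emph{sides}, and we call the smaller side a \emph{branch}. List the branches from largest to smallest as $B_1(T),\dots,B_{n-1}(T)$. All ties may be broken arbitrarily, say by a canonical labeling of $T$. For $1\le k<n$, give each vertex $u$ the \emph{word}
\[
\bigl(\mathbf 1\{u\in B_1(T)\},\dots,\mathbf 1\{u\in B_k(T)\}\bigr)\in\{0,1\}^k ,
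\]
and let $\pi_k(T)$ be the distribution of the word of a uniformly random vertex. We compare probability vectors using a multiple of the squared Hellinger distance:
\[
H(X,Y):=2\sum_i\bigl(\sqrt{X_i}-\sqrt{Y_i}\bigr)^2,
\qquad\qquad
H_n(k):=H\bigl(\pi_k(T_n^1),\pi_k(T_n^2)\bigr).
\]
The estimator is
\begin{equation}\label{eq:estimator}
\wh t_n:=\bigl(\wh k_n\bigr)^{100},
\qquad\text{where}\qquad
\wh k_n:=\min\bigl\{1\le k<n:\ k^{99}H_n(k)\ge1\bigr\},
\end{equation}
with $\wh k_n:=n$ if there is no such $k$. At most $n$ words occur in each tree, and the proof shows that it is enough to evaluate each $k^{99}H_n(k)$ to within $1/n$. So the computation takes polynomial time.

\begin{theorem}[Estimating $\tcorr$ with polynomially small relative error]\label{thm:main}
There is an absolute constant $C$ with the following property. For every seed $S$ and every $\tcorr\ge|S|^{100}$, correlated PA trees and correlated UA trees both satisfy
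\[
\p\left(\left|\frac{\wh t_n}{\tcorr}-1\right|\le C\tcorr^{-1/400}\ \text{ for all sufficiently large } n\right)\ge1-C\tcorr^{-1/400}.
\]
\end{theorem}

Theorem~\ref{thm:RS} follows by Fatou's lemma, since $\tcorr^{-1/400}=o(\log\log\tcorr/\sqrt{\log\tcorr})$. We also obtain~\cite[Theorems~1.7 and~1.8]{RS22}.

\begin{corollary}[Detecting correlation]\label{cor:detection}
For every seed $S$,
\[
\lim_{\tcorr\to\infty}\lim_{n\to\infty}\TV\left(\CPA(n,\tcorr,S),\PA(n,S)^{\otimes2}\right)=1,
\]
where $\TV$ is total variation distance. The same is true with $\CUA$ and $\UA$ in place of $\CPA$ and $\PA$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has three parts.

\textbf{Matching the largest branches.} With high probability, the $k$ largest branches of both trees come from the same $k$ edges in the same order, and $T_{\tcorr}$ predicts this list. Cutting $k$ edges of a tree always leaves $k+1$ pieces, whatever its degrees are. We can therefore take $k$ to be a small power of~$\tcorr$.

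\textbf{Comparing the pieces.} Given $T_{\tcorr}$, the limiting proportions of the pieces form two independent Dirichlet vectors. After taking square roots, the triangle inequality replaces these by vectors of independent gamma variables. A variance bound for a sum of independent terms then gives $H_n(k)\approx k/\tcorr$.

\textbf{Choosing $k$.} The function $k\mapsto k^{99}H_n(k)$ is nondecreasing for every pair of trees, and it is close to $k^{100}/\tcorr$. To see that it crosses $1$ near $\tcorr^{1/100}$, we only have to examine two deterministic values of~$k$.

\subsection{Related work}\label{sec:related}

\paragraph{Correlated growing trees.}
The only earlier proof of Theorem~\ref{thm:RS} that we know of is the original one, in~\cite[Sections~5 and~6]{RS22}. We keep its guiding idea: match parts of the two trees by their ranks in size, use P\'olya urns to see that matched proportions differ on the scale $\tcorr^{-1/2}$, and combine many such differences. In~\cite{RS22} the parts are about $\log\tcorr$ subtrees hanging from the centroid. That proof uses a persistence estimate for the centroid, upper and lower tail bounds for degrees, concentration of urns uniformly in time, and a covariance computation. It also constructs and analyzes a preliminary estimator, in order to decide how many subtrees to use. None of these steps is needed here, and we use no result from~\cite{RS22}. That paper also contains two detection criteria for general Markov growth rules; their proofs are already short and we do not revisit them.

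B\"aumler, R\'acz, Ross, and Sridhar~\cite{BRRS26} recently studied a different pair of correlated UA trees, in which the two attachments are coupled at every step with probability $\alpha$. They estimate $\alpha$ consistently, using central vertices and the sizes of the subtrees adjacent to them.

\paragraph{Centrality and early vertices.}
If $v$ is the endpoint of an edge that lies in the edge's branch $B$, then the largest component of $T-v$ has $n-|B|$ vertices. Ranking branches thus amounts to ranking vertices by Jordan centrality. Bubeck, Devroye, and Lugosi~\cite{BDL17} used this ranking to locate the first vertex, and Jog and Loh~\cite{JL18} proved that its top $K$ entries eventually stop changing; see also~\cite{BB22,BRRS26}. Lemma~\ref{lem:nice} below is a quantitative relative of the theorem of Jog and Loh, and we prove it from scratch. Its first step follows the idea of their Lemma~4.1, and its second step is a union bound over late vertices as in~\cite{BDL17}. The last two steps compare gaps with fluctuations, as is done in~\cite{RS22}. Statistics built from the balance of edges appear in~\cite{BEMR17}.

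\paragraph{Square roots of frequencies.}
Taking square roots is a classical way to stabilize variances. In particular, Cavalli-Sforza and Edwards~\cite{CSE67} used the distance between square roots of allele frequencies to measure the divergence of populations.

\subsection{Discussion and open problems}\label{sec:discussion}

\begin{itemize}
\item \textbf{The best possible error.} R\'acz and Sridhar asked how well $\tcorr$ can be estimated. Theorem~\ref{thm:main} shows that the relative error can decay polynomially. Our exponents were chosen to keep the arithmetic easy, and the bound is of asymptotic interest only. We do not know the optimal exponent.
\item \textbf{Other attachment rules.} The proof uses the parameter $\beta$ of Section~\ref{sec:prelim} only through $0\le\beta\le1/2$. It therefore covers attachment proportional to degree plus any nonnegative constant. Graphs with cycles would require a substitute for branches.
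\end{itemize}

\subsection{Outline}

Section~\ref{sec:estimation} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:detection} is deduced from it in Section~\ref{sec:detection}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimating $\tcorr$ with polynomially small relative error}\label{sec:estimation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Section~\ref{sec:prelim} we describe the urns and define an event on which the branches are matched. Section~\ref{sec:moment} estimates the distance between two Dirichlet vectors, and Section~\ref{sec:together} derives the theorem. The proof that the matching event is likely comes last, in Section~\ref{sec:remaining}.

We write $t:=\tcorr$ and $[n]:=\{1,\dots,n\}$. All constants implicit in $O(\cdot)$ are absolute. We may assume that $t$ exceeds any given absolute constant, since otherwise Theorem~\ref{thm:main} is vacuous for large enough $C$.

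\subsection{Preliminaries}\label{sec:prelim}

We use two classical facts. Let $a_1,\dots,a_r>0$ and $a:=a_1+\dots+a_r$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:urn} Start with weights $a_1,\dots,a_r$, and repeatedly add $1$ to a weight chosen with probability proportional to its current value. The vector of proportions is a martingale, and its almost sure limit has the Dirichlet law $\Dir(a_1,\dots,a_r)$; see~\cite{BM73}.
\item\label{F:gamma} Let $G_i\sim\Gam(a_i)$ be independent, with unit scale, and let $\Sigma:=\sum_iG_i\sim\Gam(a)$. Then $(G_i/\Sigma)_{i\le r}$ has law $\Dir(a_1,\dots,a_r)$ and is independent of $\Sigma$; see~\cite[Section~XI.4]{Dev86}. In particular, merging coordinates of a Dirichlet vector adds their parameters. The $i$th coordinate is $\Beta(a_i,a-a_i)$, with mean $p_i=a_i/a$ and variance $p_i(1-p_i)/(a+1)$.
\end{enumerate}

Consider a single growing tree. For the analysis, label the vertices of $T_n$ by $[n]$ in order of arrival, ordering the seed arbitrarily. Put $\beta:=0$ for UA and $\beta:=1/2$ for PA, and give a vertex of degree $d$ the \emph{weight} $1+\beta(d-2)$. In both models a new vertex chooses its neighbor proportionally to weight. It arrives with weight $1-\beta$ and raises the weight of that neighbor by $\beta$. Every weight is at least $1/2$, and the total weight of $T_n$ is $n-2\beta$.

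Let $|S|\le\ell\le n$. Deleting the edges of $T_\ell$ from $T_n$ leaves one component for each vertex of $[\ell]$. For $A\subseteq[\ell]$, let $V_{\ell,n}(A)$ be the set of vertices in the components that meet $A$, and let $W_{\ell,n}(A)$ be the total weight of this set in $T_n$. We abbreviate $\{v\}$ to $v$. Note that if $A$ is a side of an edge in $T_\ell$, then $V_{\ell,n}(A)$ is the corresponding side of that edge in $T_n$.

Each new vertex adds $1$ to both the size and the weight of the component that it joins. By~\ref{F:urn}, the limits
\[
\mu_\ell(A):=\lim_{n\to\infty}\frac{|V_{\ell,n}(A)|}{n}=\lim_{n\to\infty}\frac{W_{\ell,n}(A)}{n-2\beta}
\]
exist almost surely. Moreover, starting the urn at any time $s\ge\ell$ shows that
\begin{equation}\label{eq:dirichlet}
\text{given } T_s,\qquad
\bigl(\mu_\ell(1),\dots,\mu_\ell(\ell)\bigr)\sim\Dir\bigl(W_{\ell,s}(1),\dots,W_{\ell,s}(\ell)\bigr).
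\end{equation}

Now fix
\[
x:=t^{1/100},\qquad K:=\lceil2x\rceil,\qquad m:=K^8,
\]
so that $|S|\le K+1\le m\le t$. For $A\subseteq[m]$ let
\[
p(A):=\E\left[\mu_m(A)\,\middle|\,T_t\right]=\frac{W_{m,t}(A)}{t-2\beta}.
\]
From each edge of $T_m$ take the side with the smaller value of $p$, and list these sides in decreasing order of $p$ as $A_1,\dots,A_{m-1}$, breaking ties by a fixed rule. This list is a function of $T_t$. The following event says that it correctly predicts the largest branches.

\begin{definition}[The event $\cA$]\label{def:nice}
Let $\cA$ be the event that both of the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $W_{m,t}(v)\ge K+1$ for every $v\in[m]$.
\item\label{A2} For all sufficiently large $n$, we have $B_j(T_n)=V_{m,n}(A_j)$ for every $j\le K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nice}
We have $\p(\cA^c)=O(K^{-1/4})$.
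\end{lemma}

We prove Lemma~\ref{lem:nice} in Section~\ref{sec:remaining}.

\subsection{A moment estimate}\label{sec:moment}

\begin{lemma}\label{lem:distance}
Let $X$ and $Y$ be independent $\Dir(a_1,\dots,a_r)$ vectors, where $a_i\ge r$ for all $i$, and let $a:=\sum_ia_i$. Then
\[
\E\left|\sqrt{aH(X,Y)}-\sqrt r\right|=O(1).
\]
\end{lemma}

\begin{proof}
Write $X=G/\Sigma$ and $Y=G'/\Sigma'$ as in~\ref{F:gamma}, with $G$ and $G'$ independent. Taking square roots coordinatewise, we have
\[
\bigl\|\sqrt{aX}-\sqrt G\bigr\|_2=\bigl|\sqrt a-\sqrt\Sigma\bigr|\le\frac{|\Sigma-a|}{\sqrt a},
\]
which has mean at most $1$ because $\E\Sigma=\Var(\Sigma)=a$. The same holds for $Y$. By the triangle inequality,
\[
\E\left|\sqrt{aH(X,Y)}-\sqrt Q\right|\le2\sqrt2,
\qquad\text{where}\quad
Q:=\sum_{i=1}^rQ_i,\quad Q_i:=2\Bigl(\sqrt{G_i}-\sqrt{G_i'}\Bigr)^2 .
\]
The $Q_i$ are independent. Stirling's series gives $\Gamma(b+1/2)^2/\Gamma(b)^2=b-1/4+O(1/b)$ for $b\ge1$, so
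\[
\E Q_i=4\Var\bigl(\sqrt{G_i}\bigr)=4\left(a_i-\frac{\Gamma(a_i+1/2)^2}{\Gamma(a_i)^2}\right)=1+O(1/r).
\]
The fourth central moment of $\Gam(b)$ is $3b^2+6b$, so
\[
\E\left[Q_i^2\right]\le64\,\E\left[\bigl(\sqrt{G_i}-\sqrt{a_i}\bigr)^4\right]\le\frac{64\,\E\left[(G_i-a_i)^4\right]}{a_i^2}=O(1).
\]
Hence $\E Q=r+O(1)$ and $\Var(Q)=O(r)$, and therefore $\E|\sqrt Q-\sqrt r|\le\E|Q-r|/\sqrt r=O(1)$.
\end{proof}

\subsection{Putting the pieces together: proof of Theorem~\ref{thm:main}}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A superscript $i\in\{1,2\}$ indicates the tree to which an object belongs. The sets $A_j$ and property~\ref{A1} depend only on $T_t$, so they are common to both trees.

For $1\le k\le K$, let $\cP_k$ be the partition of $[m]$ according to membership in $A_1,\dots,A_k$. Two vertices are in the same class exactly when the path between them avoids the $k$ corresponding edges. Thus $\cP_k$ has $k+1$ classes. Set
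\[
X^i(k):=\bigl(\mu_m^i(P)\bigr)_{P\in\cP_k},\qquad\qquad h(k):=H\bigl(X^1(k),X^2(k)\bigr).
\]
If $\cA^i$ holds and $n$ is large, then by~\ref{A2} every vertex of $V^i_{m,n}(v)$ has the word $(\mathbf 1\{v\in A_j\})_{j\le k}$. This word does not depend on $i$. Consequently,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}H_n(k)=h(k)\qquad\text{almost surely on }\cA^1\cap\cA^2 .
\end{equation}

To estimate $h(k)$, we condition on $T_t$ alone. By~\eqref{eq:dirichlet} and~\ref{F:gamma}, $X^1(k)$ and $X^2(k)$ are then independent Dirichlet vectors with parameters $(W_{m,t}(P))_{P\in\cP_k}$. If $T_t$ satisfies~\ref{A1}, then Lemma~\ref{lem:distance} applies with $r=k+1$ and $a=t-2\beta$. Since $h(k)\le4$, replacing $a$ by $t$ and $r$ by $k$ costs $O(1)$, and we get
\begin{equation}\label{eq:mean}
\E\left[\bigl|\sqrt{t\,h(k)}-\sqrt k\bigr|\,\middle|\,T_t\right]=O(1)\qquad\text{whenever~\ref{A1} holds.}
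\end{equation}

Let $\eta:=x^{-1/4}=t^{-1/400}$, and put $k_-:=\lfloor(1-\eta)x\rfloor$ and $k_+:=\lceil(1+\eta)x\rceil$. Both integers lie in $[x/2,K]$. By Lemma~\ref{lem:nice}, \eqref{eq:mean}, and Markov's inequality, outside an event of probability $O(K^{-1/4}+\eta^{-1}x^{-1/2})=O(\eta)$ we have $\cA^1\cap\cA^2$ and
\[
(1-\eta)^2\le\frac{t\,h(k)}{k}\le(1+\eta)^2\qquad\text{for }k\in\{k_-,k_+\}.
\]
Assume that all of this holds. As $k^{99}h(k)=(k/x)^{100}\cdot t\,h(k)/k$ and $\eta\le1/2$, we obtain from~\eqref{eq:limit} that
\begin{align*}
\lim_{n\to\infty}k_-^{99}H_n(k_-)&\le(1-\eta)^{100}(1+\eta)^2<1,\\
\lim_{n\to\infty}k_+^{99}H_n(k_+)&\ge(1+\eta)^{100}(1-\eta)^2>1.
\end{align*}

Finally, $H_n(k)$ is nondecreasing in $k$. Indeed, $\pi_k$ is obtained from $\pi_{k+1}$ by merging coordinates, and by the Cauchy--Schwarz inequality merging cannot increase $H(X,Y)=4-4\sum_i\sqrt{X_iY_i}$. It follows that $k_-<\wh k_n\le k_+$ for all large $n$. Since the two limits above differ from $1$, this remains true if the numbers $k^{99}H_n(k)$ in~\eqref{eq:estimator} are only evaluated to within $1/n$. Therefore $|\wh k_n/x-1|\le\eta+1/x\le2\eta$, and $\wh t_n/t=(\wh k_n/x)^{100}=1+O(\eta)$.
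\end{proof}

\subsection{Proof of Lemma~\ref{lem:nice}}\label{sec:remaining}

We first show that two different sets are unlikely to have nearly the same mass.

\begin{lemma}\label{lem:gap}
Let $\ell\ge|S|$. For all distinct $A,B\subseteq[\ell]$ and all $z>0$,
\[
\p\bigl(|\mu_\ell(A)-\mu_\ell(B)|\le z\,\big|\,T_\ell\bigr)\le5\sqrt{\ell z}.
\]
\end{lemma}

\begin{proof}
Condition on $T_\ell$. By~\eqref{eq:dirichlet} and~\ref{F:gamma} we may write $\mu_\ell(v)=G_v/\Sigma$, where each $G_v$ has shape at least $1/2$ and $\E\Sigma\le\ell$. The event $\{\Sigma\le2\ell\}$ has probability at least $1/2$ and is independent of $\mu_\ell$. So the probability in question is at most $2\,\p(|Z|\le2\ell z)$, where $Z:=\sum_{v\in A}G_v-\sum_{v\in B}G_v$.

Choose $v$ in exactly one of $A$ and $B$, and split off from $G_v$ a summand $\gamma\sim\Gam(1/2)$. Then $Z$ is $\pm\gamma$ plus an independent random variable. The density of $\gamma$ at $y>0$ is at most $(\pi y)^{-1/2}$, so $\gamma$ falls in any given interval of length $L$ with probability at most $2\sqrt{L/\pi}$. Taking $L=4\ell z$ gives the bound $8\sqrt{\ell z/\pi}\le5\sqrt{\ell z}$.
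\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nice}]
Let $\eps:=K^{-7/2}$ and $\delta:=K^{-42}$, and recall that $m=K^8$ and $t\ge(K/3)^{100}$. We exclude four unlikely events.

\textbf{Step 1:} \emph{The first $K$ edges have large branches.}
Apply Lemma~\ref{lem:gap} with $\ell=K+1$, $A=\{v\}$, and $B=\emptyset$. By a union bound, $\mu_{K+1}(v)>\eps$ for all $v\in[K+1]$, except with probability $O(K\sqrt{K\eps})=O(K^{-1/4})$. In that case, for all large $n$, each of the $K$ edges of $T_{K+1}$ has more than $\eps n$ vertices of $T_n$ on both sides.

\textbf{Step 2:} \emph{Edges added after time $m$ have small branches.}
Let $j>m$. Since $j$ is a leaf of $T_j$, the set $V_{j,n}(j)$ is a side of the edge added at time $j$. For $n\ge j$, its share of the total weight is
\[
M_n:=\frac{|V_{j,n}(j)|-\beta}{n-2\beta}\ge\frac{|V_{j,n}(j)|}{2n}.
\]
By~\ref{F:urn}, this is a bounded martingale with limit $M_\infty\sim\Beta(1-\beta,j-1-\beta)$. Doob's maximal inequality gives
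\[
\p\left(\sup_{n\ge j}M_n\ge\frac\eps2\right)\le\frac{4\,\E[M_\infty^2]}{\eps^2}
=\frac{4(1-\beta)(2-\beta)}{\eps^2(j-2\beta)(j+1-2\beta)}\le\frac{8}{\eps^2j(j-1)}.
\]
Now sum over $j>m$. Except with probability $8/(m\eps^2)=8/K$, for every $n$, every edge of $T_n$ outside $T_m$ has a branch of fewer than $\eps n$ vertices.

\textbf{Step 3:} \emph{The limiting masses are well separated.}
Let $\cF$ consist of the sides of the edges of $T_m$, the singletons of $[m]$, and the empty set. This family is determined by $T_m$ and has at most $3m$ members. By Lemma~\ref{lem:gap} and a union bound,
\begin{equation}\label{eq:gaps}
|\mu_m(A)-\mu_m(B)|>\delta\qquad\text{for all distinct }A,B\in\cF,
\end{equation}
except with probability $O(m^2\sqrt{m\delta})=O(1/K)$.

\textbf{Step 4:} \emph{The limiting masses are close to their predictions.}
By~\eqref{eq:dirichlet} and~\ref{F:gamma}, given $T_t$ the variable $\mu_m(v)$ has mean $p(v)$ and variance at most $p(v)/t$. So $\sum_v|\mu_m(v)-p(v)|$ has conditional mean at most $\sum_v\sqrt{p(v)/t}\le\sqrt{m/t}$. By Markov's inequality,
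\begin{equation}\label{eq:close}
\sum_{v\in[m]}|\mu_m(v)-p(v)|\le\delta/2,
\end{equation}
except with probability $2\delta^{-1}\sqrt{m/t}=O(K^{-4})$.

\textbf{Conclusion.} The four exceptional events have total probability $O(K^{-1/4})$. Suppose that none of them occurs. By~\eqref{eq:gaps} with $B=\emptyset$, together with~\eqref{eq:close}, we have $p(v)>\delta/2$ for all $v\in[m]$. Thus $W_{m,t}(v)\ge(t-1)\delta/2\ge K+1$, which is~\ref{A1}.

By~\eqref{eq:gaps} and~\eqref{eq:close} again, $p$ and $\mu_m$ put the members of $\cF$ in the same strict order. For large $n$ the sizes $|V_{m,n}(A)|$ are in this order too, because $|V_{m,n}(A)|/n\to\mu_m(A)$. Hence the branches in $T_n$ of the edges of $T_m$ are $V_{m,n}(A_1),\dots,V_{m,n}(A_{m-1})$, in strictly decreasing order of size. The first $K$ of them have more than $\eps n$ vertices by Step~1, so by Step~2 they are larger than the branch of any edge outside $T_m$. This gives~\ref{A2}, however ties are broken.
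\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting correlation using the estimator}\label{sec:detection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary~\ref{cor:detection}]
After time $\tcorr$, the correlated pair and the independent pair evolve by the same Markov kernel. Their total variation distance is therefore nonincreasing in $n\ge\tcorr$, and the inner limit exists.

For the independent pair, the law of $\wh t_n$ converges along a subsequence to some probability measure $\nu$ on the compact space $\N\cup\{\infty\}$. Neither the subsequence nor $\nu$ depends on $\tcorr$. Compare the probabilities of $\{\tcorr/2\le\wh t_n\le2\tcorr\}$ in the two models along this subsequence. For large $\tcorr$, Theorem~\ref{thm:main} shows that the inner limit is at least
\[
1-C\tcorr^{-1/400}-\nu\bigl(\N\cap[\tcorr/2,2\tcorr]\bigr),
\]
which tends to $1$ as $\tcorr\to\infty$.
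\end{proof}

\begin{thebibliography}{9}

\bibitem{BB22}
S.~Banerjee and S.~Bhamidi.
\newblock Root finding algorithms and persistence of Jordan centrality in growing random trees.
\newblock {\em Ann. Appl. Probab.}, 32(3):2180--2210, 2022.

\bibitem{BRRS26}
J.~B\"aumler, M.~Z. R\'acz, N.~Ross, and A.~Sridhar.
\newblock Correlated uniform attachment trees.
\newblock Preprint, arXiv:2606.02472, 2026.

\bibitem{BM73}
D.~Blackwell and J.~B. MacQueen.
\newblock Ferguson distributions via P\'olya urn schemes.
\newblock {\em Ann. Statist.}, 1(2):353--355, 1973.

\bibitem{BDL17}
S.~Bubeck, L.~Devroye, and G.~Lugosi.
\newblock Finding Adam in random growing trees.
\newblock {\em Random Structures Algorithms}, 50(2):158--172, 2017.

\bibitem{BEMR17}
S.~Bubeck, R.~Eldan, E.~Mossel, and M.~Z. R\'acz.
\newblock From trees to seeds: on the inference of the seed from large trees in the uniform attachment model.
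\newblock {\em Bernoulli}, 23(4A):2887--2916, 2017.

\bibitem{CSE67}
L.~L. Cavalli-Sforza and A.~W.~F. Edwards.
\newblock Phylogenetic analysis: models and estimation procedures.
\newblock {\em Amer. J. Hum. Genet.}, 19:233--257, 1967.

\bibitem{Dev86}
L.~Devroye.
\newblock {\em Non-Uniform Random Variate Generation}.
\newblock Springer, 1986.

\bibitem{JL18}
V.~Jog and P.-L. Loh.
\newblock Persistence of centrality in random growing trees.
\newblock {\em Random Structures Algorithms}, 52(1):136--157, 2018.
\newblock Numbering as in arXiv:1511.01975.

\bibitem{RS22}
M.~Z. R\'acz and A.~Sridhar.
\newblock Correlated randomly growing graphs.
\newblock {\em Ann. Appl. Probab.}, 32(2):1058--1111, 2022.
\newblock Numbering as in arXiv:2004.13537.

\end{thebibliography}

\end{document}
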